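\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IPR}{{\rm IPR}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Extreme Scars in Uniformly Hyperbolic Systems:\\
Intensity, Localization, and Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how strongly a single exact eigenstate can be scarred by an
unstable periodic orbit. In a time-reversal invariant quantum map with $\cN$
states, the largest intensity obtainable by adding a potential of size $\eps$
is, within absolute constants, $\eps\cN$ times the smooth spectral envelope of
scar theory. No random matrix assumption is used. As a consequence, among
uniformly hyperbolic kicked maps with $d$ degrees of freedom and a fixed $C^r$
potential, $2<r<d+1$, a topologically generic map has nondegenerate eigenstates
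of intensity $\hbar^{-(d+1-r)+o(1)}$ or more on a hyperbolic fixed point, along
a sequence $\hbar\to0$. For $r<1+d/2$ the inverse participation ratio on the
orbit then diverges as a power of $\hbar^{-1}$, whereas scar theory predicts a
constant. A similar divergence is found for long-time transport.
\end{abstract}

\section{Introduction}

The intensity of a chaotic wavefunction in a single cell of phase space
controls its coupling to a narrow lead, an antenna, or a localized transition.
Its fluctuations therefore matter for conductance peaks, resonance widths, and
absorption spectra. The usual baseline is random matrix theory
(RMT)~\cite{bgs} or the random wave model~\cite{berry}, in which amplitudes are
Gaussian and the largest of $\cN$ intensities exceeds the mean by a factor of
order $\log\cN$~\cite{extreme}.

Unstable periodic orbits modify this picture~\cite{heller}. In the theory of
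Kaplan and Heller~\cite{kh,tail}, reviewed by Kaplan in~\cite{kaplan}, the
intensity on an orbit is a Gaussian variable squared, multiplied by an envelope
fixed by the linearized motion. The enhancement over RMT is then independent of
$\hbar$. The deviations in~\cite{kaplan} that grow as $\hbar\to0$ occur in the
tilted wall and Sinai billiards, which contain marginally stable motion.

Rigorous results on strongly localized eigenstates fall into three groups.
Marginal bouncing ball orbits support such states in almost every billiard of
certain families~\cite{hassell,lz}. Linear cat maps have half-scarred states
and states of large supremum norm at special values of $\hbar$, as a result of
arithmetic degeneracies~\cite{fnd,olof,kk}; scarring on invariant subtori
survives those nonlinear perturbations that preserve the
subtori~\cite{kelmer}. Finally, general hyperbolic orbits carry approximate
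eigenstates~\cite{brooks,en}, but these need not be close to exact
ones~\cite{arnold}. A recent review~\cite{non} describes the persistence of
scars on unstable orbits at high energy as unsettled. We know of no earlier
result giving power-law scars for a generic uniformly hyperbolic system.

Here we prove two results. The first is a two-sided law for the largest
intensity that a weak potential can produce. It extends the envelope law
of~\cite{kaplan} from typical fluctuations to the most extreme ones. The second
shows that such extremes occur in fixed classical systems with their standard
quantization. Uniform hyperbolicity thus does not keep the intensities bounded
by a logarithm, nor the inverse participation ratio on an orbit bounded by a
constant.

Section~\ref{meas} defines the quantities and systems of interest.
Section~\ref{build} shows how a whole window of the spectrum can be gathered
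into one eigenstate. The two results are Theorems 2 and 3 of
Section~\ref{pred}.

\section{Extreme wavefunction intensities}
\label{meas}

\subsection{Typical vs.\ extreme fluctuations}

Let $U$ be a unitary matrix of size $\cN$, with $U|n\rangle=e^{-iE_n}|n\rangle$.
For a normalized test state $|a\rangle$ we write
\begin{equation}
p_n=|\langle a|n\rangle|^2,\qquad P_{an}=\cN p_n ,
\end{equation}
so that the mean intensity is one. Following~\cite{kaplan}, localization and
long-time transport are measured by
\begin{equation}
\IPR_a=\frac1\cN\sum_nP_{an}^2,\qquad
P_{ab}=\frac1\cN\sum_nP_{an}P_{bn},\qquad
Q_a=\frac1\cN\sum_bP_{ab}^2 ,
\end{equation}
where $|b\rangle$ runs over an orthonormal basis containing $|a\rangle$.

For a wavepacket on a fixed point with instability exponents
$\beta_1,\dots,\beta_d$, the envelope of scar theory is
\begin{equation}
\label{env}
S(E)=\sum_{t\in{\mathbb Z}}e^{iEt}\prod_{i=1}^d(\cosh\beta_it)^{-1/2}.
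\end{equation}
The theory predicts~\cite{kh,kaplan}
\begin{equation}
\label{old}
P_{an}=|r_{an}|^2S(E_n),\qquad
\IPR_a=\IPR_{\rm RMT}\sum_{t\in{\mathbb Z}}\prod_{i=1}^d\frac1{\cosh\beta_it},
\end{equation}
with $r_{an}$ Gaussian of unit variance, and $\IPR_{\rm RMT}=3$ for real
overlaps. The largest intensity on the orbit should then be $O(\log\cN)$. We
ask instead how large it can be made without disturbing the short-time motion.

\subsection{Measures of extreme localization}

We assume time-reversal invariance in the form $U^T=U$, in the position basis.
A weak potential is a real diagonal matrix $W$, acting as
\begin{equation}
U_W=e^{-iW/2}\,U\,e^{-iW/2},\qquad \|W\|=\max_j|W_j|\le\eps .
\end{equation}
Since $\|U_W^t-U^t\|\le\eps|t|$, it has a negligible effect on the dynamics at
times $|t|\ll\eps^{-1}$. The {\it extreme intensity} at quasi-energy $E$ is
\begin{equation}
P^*(E,\eps)=\cN\max\big\{|\langle a|\psi\rangle|^2:\ \|\psi\|=1,\
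U_W\psi=e^{-iE}\psi,\ \|W\|\le\eps\big\},
\end{equation}
and is zero if there is no such $\psi$. By compactness the maximum is attained
and $P^*$ is upper semicontinuous in $E$.

We will compare $P^*$ with two smoothed versions of the unperturbed local
density of states (LDOS):
\begin{equation}
M_w(E)=\sum_{|E_n-E|<w}p_n,\qquad
D_\eps(E)=\sum_n\frac{\eps^2\,p_n}{\eps^2+|e^{-iE_n}-e^{-iE}|^2}.
\end{equation}
Differences of quasi-energies are taken modulo $2\pi$. For $w<\pi$,
\begin{equation}
\label{mass}
\int_0^{2\pi}M_w\,dE=2w,\qquad
\int_0^{2\pi}D_\eps\,dE=\frac{2\pi\eps}{\sqrt{4+\eps^2}}\le\pi\eps .
\end{equation}

\subsection{Examples}
\label{examp}

Our examples are kicked maps of the torus, $q,p\in{\mathbb R}^d/{\mathbb Z}^d$.
Let $K$ be a symmetric matrix of even integers and $v$ a real periodic $C^2$
function. One period consists of the half kick $p\to p+(Kq-\nabla v(q))/2$, the
free flight $q\to q+p$, and a second half kick. We assume
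\begin{equation}
\label{hyp}
B(q)=K-v''(q)>0\ \hbox{ for all }q,\qquad \nabla v(0)=0 .
\end{equation}
Each half kick increases the form $\delta q\cdot\delta p$ by
$\delta q\cdot B\,\delta q/2$, and the flight increases it by $|\delta p|^2$.
Over a period it therefore increases strictly for every nonzero tangent vector.
By Lewowicz's criterion~\cite{lew}, a diffeomorphism of a compact manifold that
strictly increases a continuous nondegenerate quadratic form is uniformly
hyperbolic (Anosov).

The origin is a fixed point. Its exponents $\beta_i>0$ are determined by the
eigenvalues $2\cosh\beta_i-2$ of $B(0)$. For instance, $K=2$ and
$v=(k/4\pi^2)\sum_i(1-\cos2\pi q_i)$ with $|k|<2$ give $B(0)=2-k$, so the orbit
can be as weakly unstable as we wish.

For the quantization, let $N=1/2\pi\hbar$ be even, $q=j/N$ with
$j\in({\mathbb Z}/N{\mathbb Z})^d$, and $\cN=N^d$. Then $U(v)=GTG$, where $G$
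multiplies by
\begin{equation}
G_j=\exp\big[i\pi\,j\cdot Kj/2N-i\pi Nv(j/N)\big]
\end{equation}
and $T$ multiplies the plane wave $e^{2\pi il\cdot j/N}$ by
$e^{-i\pi|l|^2/N}$. A Gauss sum gives
$T_{jj'}=(iN)^{-d/2}e^{i\pi|j-j'|^2/N}$. Hence $U(v)$ is symmetric and has no
vanishing matrix element. Changing the potential by a function $f$ gives
\begin{equation}
\label{shift}
U(v+f)=U(v)_W,\qquad W_j=2\pi Nf(j/N).
\end{equation}

The test state is a Gaussian on the fixed point. Let $\sigma$ be the matrix
with the eigenvectors of $B(0)$ and eigenvalues $\sinh\beta_i$, and let
$g(y)=\det(\sigma/\pi)^{1/4}e^{-y\cdot\sigma y/2}$. With
$\tau=\sqrt{2\pi/N}$, define
\begin{equation}
\label{packet}
(Jh)_j=\tau^{d/2}\sum_{m\in{\mathbb Z}^d}h\big(\tau(j+Nm)\big),\qquad
|a\rangle=Jg/\|Jg\| .
\end{equation}
This state depends on $v$ only through $v''(0)$.

\section{Gathering a spectral window into one eigenstate}
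\label{build}

\subsection{From approximate to exact eigenstates}

An approximate eigenstate can always be made exact by a small perturbation of
rank two, but such a perturbation is nonlocal. Related freedom in the
quantization was used in~\cite{cks}. For a local potential, the natural idea,
which goes back to von Neumann and Wigner~\cite{wvn}, is to divide the residual
by the wavefunction. Complex potentials are built in this way in~\cite{bc}. For
a real wavefunction the division fails near the nodes. We avoid this by mixing
a little of the residual into the wavefunction before dividing, and then
iterating.

\medskip\noindent
{\bf Lemma 1.} {\it Let $H$ be a real symmetric matrix, $x$ a real vector, and
$\eps>0$. There are a real diagonal $V$ and a real vector $\phi$ such that}
\begin{equation}
\label{lem}
(H+V)\phi=0,\qquad \|V\|\le\eps,\qquad
\|(H+i\eps)(\phi-x)\|\le C_0\|Hx\| ,
\end{equation}
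{\it where $C_0=2100$, whatever the size of $H$.}

\medskip\noindent
{\it Proof.} Set $\delta_k=(7/8)^k\|Hx\|$ and $\Lambda_k=(15/16)^k\eps/96$.
Starting from $V_0=0$ and $\phi_0=x$, we construct $V_k$ and $\phi_k$ with
$\|H_k\phi_k\|\le\delta_k$, where $H_k=H+V_k$.

Let $\Pi$ be the spectral projector of $H_k$ onto $[-\Lambda_k,\Lambda_k]$, and
put
\[
u=\Pi\phi_k,\qquad \rho=H_ku,\qquad s=1/(6\Lambda_k).
\]
These vectors are real, $\|\rho\|\le\delta_k$, and
$\|H_k\rho\|\le\Lambda_k\|\rho\|$. At every site $j$, at least one of the two
numbers $|u_j\pm s\rho_j|$ is at least $s|\rho_j|$. For one choice of sign,
therefore, the set
\[
\Omega=\{j:\ |u_j\pm s\rho_j|\ge s|\rho_j|>0\}
\]
carries at least half of $\|\rho\|^2$. With this sign let
$\phi_{k+1}=u\pm s\rho$. Let $V_{k+1}-V_k$ equal $-\rho_j/(\phi_{k+1})_j$ on
$\Omega$ and zero elsewhere. Then $\|V_{k+1}-V_k\|\le6\Lambda_k$. The new
potential cancels $\rho$ on $\Omega$, so
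\[
\|H_{k+1}\phi_{k+1}\|=\|{\bf 1}_{\Omega^c}\,\rho\pm sH_k\rho\|
\le\Big(\frac1{\sqrt2}+\frac16\Big)\delta_k\le\delta_{k+1}.
\]
Since $\sum_k6\Lambda_k=\eps$, the $V_k$ converge to some $V$, and all have norm
at most $\eps$.

The increment $\xi_k=\phi_{k+1}-\phi_k=-(1-\Pi)\phi_k\pm s\rho$ is a sum of two
terms in orthogonal spectral subspaces of $H_k$. From
$\|(1-\Pi)H_k\phi_k\|^2+\|\rho\|^2\le\delta_k^2$ we get
$\|\xi_k\|\le\delta_k/\Lambda_k$ and $\|H_k\xi_k\|\le\delta_k$. Thus
\[
\sum_k\|(H+i\eps)\xi_k\|
\le\sum_k\Big(\delta_k+\sqrt2\,\eps\,\frac{\delta_k}{\Lambda_k}\Big)
=(8+1440\sqrt2)\,\|Hx\|\le C_0\|Hx\| .
\]
The limit $\phi=\lim\phi_k$ exists and satisfies Eq.~\ref{lem}. \eop

The same proof applies to any self-adjoint operator on $L^2$ that commutes with
complex conjugation, such as the Hamiltonian of a billiard.

\subsection{Bounds from the local density of states}

From now on we fix the absolute constants
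\begin{equation}
\kappa=\frac1{40\pi C_0^2},\qquad c=\frac\kappa{16\pi}.
\end{equation}
We have not tried to optimize them, and they are too small for numerical use.

\medskip\noindent
{\bf Theorem 1.} {\it For every symmetric unitary $U$, every normalized
$|a\rangle$, every $E$, and $0<\eps\le1$,}
\begin{equation}
\label{two}
\frac18\Big[M_{\kappa\eps}(E)-\frac\kappa\pi D_\eps(E)\Big]
\le\frac{P^*(E,\eps)}\cN\le2D_\eps(E).
\end{equation}

\noindent
{\it Proof.} Write $L=D_\eps(E)/\eps^2$ and note that $L\ge1/5$.

(i) {\it Upper bound.} If $U_W\psi=e^{-iE}\psi$ and $\|\psi\|=1$, then
$\|(U-e^{-iE})\psi\|\le\eps$. The Cauchy--Schwarz inequality in the eigenbasis
of $U$ gives
\[
|\langle a|\psi\rangle|^2\le L\,\big(\eps^2+\|(U-e^{-iE})\psi\|^2\big)
\le2D_\eps(E).
\]

(ii) {\it Reduction to a real Hamiltonian.} The left side of Eq.~\ref{two} is
lower semicontinuous in $E$, and $P^*$ is upper semicontinuous. We may
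therefore exclude the finitely many $E$ for which $1+e^{iE}U$ is singular.
Define $H$ by
\begin{equation}
\label{cayley}
1+iH=2(1+e^{iE}U)^{-1},\qquad\hbox{that is,}\quad
e^{iE}U=(1-iH)(1+iH)^{-1}.
\end{equation}
Its eigenvalues are $\tan[(E_n-E)/2]$. It is Hermitian and symmetric, hence
real. For real diagonal $V$ let $W=2\arctan V$, so that
$1\pm iV=\sqrt{1+V^2}\,e^{\pm iW/2}$.

Write an arbitrary vector as $\psi=e^{iW/2}(1+iH)\phi$. The equation
$U_W\psi=e^{-iE}\psi$ becomes $(1-iV)(1-iH)\phi=(1+iV)(1+iH)\phi$, which is
$(H+V)\phi=0$. In that case $(1+iH)\phi=(1-iV)\phi$. Consequently
\begin{equation}
\label{corr}
\phi\ \mapsto\ \psi=\sqrt{1+V^2}\,\phi
\end{equation}
maps $\ker(H+V)$ one-to-one onto the eigenspace of $U_W$ at $e^{-iE}$.

(iii) {\it Lower bound.} Let $w=\kappa\eps$. We may assume $M_w(E)>0$. The
projector $\Pi_w$ onto the states with $|E_n-E|<w$ is real. So either the real
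or the imaginary part of $a$, which we call $b$, has
$\|\Pi_wb\|^2\ge M_w/2$. Since $H$ is real and $\tan^2\ge\sin^2$,
\[
\|(H+i\eps/2)^{-1}b\|^2\le\|(H+i\eps/2)^{-1}a\|^2\le4L .
\]
Let $x=\Pi_wb/\|\Pi_wb\|$. Then $\langle b|x\rangle\ge\sqrt{M_w/2}$ and
$\|Hx\|\le\tan(w/2)\le w$. Lemma 1, applied with $\eps/2$, gives $V$ and $\phi$
with $\|W\|\le2\|V\|\le\eps$ and
\[
\|\phi-x\|\le2C_0\kappa\le\tfrac14,\qquad
\|H\phi\|\le(C_0+1)w,\qquad
|\langle b|\phi-x\rangle|\le2C_0w\sqrt L .
\]
The eigenvector $\psi$ of Eq.~\ref{corr} is real and nonzero, and
$\|\psi\|^2\le(5/4)^3\le2$. Using $\sqrt{1+V^2}-1\le V^2/2$ and
$V\phi=-H\phi$, we also have
\[
\|\psi-\phi\|\le\frac\eps4\|H\phi\|\le\frac{(C_0+1)w}4\le C_0w\sqrt L .
\]
Because $\psi$ is real and $w\sqrt L=\kappa\sqrt{D_\eps}$,
\[
|\langle a|\psi\rangle|\ge|\langle b|\psi\rangle|
\ge\sqrt{M_w/2}-3C_0\kappa\sqrt{D_\eps}.
\]
It follows that $M_w/2\le2|\langle a|\psi\rangle|^2+18C_0^2\kappa^2D_\eps$, and
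so
\[
\frac{|\langle a|\psi\rangle|^2}{\|\psi\|^2}
\ge\frac{M_w}8-5C_0^2\kappa^2D_\eps
=\frac18\Big[M_w-\frac\kappa\pi D_\eps\Big].
\]
\eop

Time-reversal invariance cannot be dropped. If $U$ is a cyclic shift, every
eigenvector of every $U_W$ has constant modulus. Then $P^*\le1$ at a lattice
site, although the LDOS is flat on scales above $1/\cN$.

Theorem 1 is a closed-system counterpart of focusing by wavefront
shaping~\cite{shape}. Upper limits on the LDOS attainable by structuring a
medium are familiar in optics~\cite{shim}. The essential point here is the
matching lower bound for a single eigenstate.

\subsection{Lifting degeneracies}

A large intensity inside a degenerate eigenspace would depend on the choice of
basis and might not survive a perturbation. The next lemma rules this out.

\medskip\noindent
{\bf Lemma 2.} {\it Let $H$ be real symmetric with no vanishing off-diagonal
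element, and let $(H+V)\phi=0$ with $V$ real diagonal and $\phi\ne0$ real. There
are real $V'$ (diagonal) and $\phi'$, arbitrarily close to $V$ and $\phi$, such
that $\phi'$ spans $\ker(H+V')$.}

\medskip\noindent
{\it Proof.} Let $Y$ be the set of sites where $\phi\ne0$, and $Z$ its
complement. Changing $V$ on $Z$ does not affect the equation $(H+V)\phi=0$. By
an arbitrarily small such change we make $R=(H+V)_{ZZ}$ invertible and all
off-diagonal elements of
\[
H^\sharp=H_{YY}-H_{YZ}R^{-1}H_{ZY}
\]
nonzero. This is possible because these elements are rational functions of
$V_Z$ that tend to those of $H_{YY}$ when $V_Z=\lambda{\bf 1}$,
$\lambda\to\infty$. If $Z$ is empty we take $H^\sharp=H$. For any potential
$V'_Y$ on $Y$, the zero modes of the full matrix are the vectors
$(y,-R^{-1}H_{ZY}y)$ with $(H^\sharp+V'_Y)y=0$. The original $\phi$ corresponds
to $y=\phi_Y$ and $V'_Y=V_Y$.

For real $y$ with no zero entry, put $V'_j(y)=-(H^\sharp y)_j/y_j$, $j\in Y$.
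Then $y$ is a zero mode of $H^\sharp+V'_Y(y)$, and $V'_Y(y)\to V_Y$ as
$y\to\phi_Y$. If $|Y|=1$ we are done. Otherwise, delete the first row and
column of $H^\sharp+V'_Y(y)$. The remaining determinant is rational in $y$. It
is nonzero at $y=(1,t,\dots,t)$ for small $t$, since the diagonal elements grow
as $-H^\sharp_{j1}/t$ while the others stay fixed. It is therefore nonzero at
points arbitrarily close to $\phi_Y$, and at these points the kernel is
one-dimensional. \eop

For the maps of Section~\ref{examp}, the matrix $H$ of Eq.~\ref{cayley}
satisfies the hypothesis for all but finitely many $E$. Indeed, for $j\ne j'$
the element $[(1+zU)^{-1}]_{jj'}=-zU_{jj'}+O(z^2)$ is a nonzero rational
function of $z$.

\section{Quantitative results for extreme scars}
\label{pred}

\subsection{Envelope of the largest intensity}

Consider a map of Section~\ref{examp}, with the wavepacket of
Eq.~\ref{packet}. A constant added to $v$ shifts all quasi-energies equally, so
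in this subsection we set $v(0)=0$.

\medskip\noindent
{\bf Theorem 2.} {\it For every sequence of positive $\eps=\eps_N\to0$ and
every interval $I$ of quasi-energies,}
\begin{equation}
\label{law}
c\int_IS\,dE\le\liminf_{N\to\infty}\int_I\frac{P^*(E,\eps)}{\eps\cN}\,dE
\le\limsup_{N\to\infty}\int_I\frac{P^*(E,\eps)}{\eps\cN}\,dE\le\int_IS\,dE .
\end{equation}
{\it If instead $N\to\infty$ first and $\eps\to0$ afterwards, then at each $E$
all limit points of $P^*(E,\eps)/\eps\cN$ lie between $cS(E)$ and $S(E)$.}

\medskip\noindent
{\it Proof.} We first check the standard short-time formula~\cite{heller,kh}
for a potential that is only $C^2$. For Schwartz functions $h$ and $h'$, the
following three facts hold.

(i) $\langle Jh|Jh'\rangle\to\langle h|h'\rangle$, as a Riemann sum.

(ii) $TJh=Je^{i\Delta/2}h$ exactly. By Poisson summation, $Jh$ is a sum of
plane waves $e^{2\pi il\cdot j/N}$ with coefficients proportional to
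$\hat h(\tau l)$, and $|\tau l|^2/2=\pi|l|^2/N$.

(iii) $\|GJh-J(e^{iy\cdot B(0)y/4}h)\|\to0$. By Taylor's formula,
$G_j-e^{iy\cdot B(0)y/4}\to0$ uniformly for bounded $y=\tau j$. The rapid decay
of $h$ controls the remaining sites.

At fixed $t$, therefore,
$\langle a|U^t|a\rangle\to\langle g|{\cal M}^t|g\rangle$, where
${\cal M}=e^{iy\cdot B(0)y/4}e^{i\Delta/2}e^{iy\cdot B(0)y/4}$. Along a
principal axis of $B(0)$, the kernel of ${\cal M}$ is
\[
(2\pi i)^{-1/2}\exp\{i[(y^2+y'^2)\cosh\beta-2yy']/2\}.
\]
This is the unit-time propagator of the inverted oscillator
$(\beta/2)(p^2/\sinh\beta-y^2\sinh\beta)$. A Gaussian integral gives
\begin{equation}
\label{short}
\lim_{N\to\infty}\langle a|U^t|a\rangle=\prod_i(\cosh\beta_it)^{-1/2}.
\end{equation}

These numbers are the Fourier coefficients of the LDOS. Thus
$\sum_np_n\delta(E-E_n)$ converges weakly to $S(E)/2\pi$. By Eq.~\ref{mass},
$M_{\kappa\eps}/2\kappa\eps$ and $D_\eps/\pi\eps$ are convolutions of the LDOS
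with approximate identities, and have the same weak limit. Hence
\[
\frac1\eps\int_IM_{\kappa\eps}\,dE\to\frac\kappa\pi\int_IS\,dE,\qquad
\frac1\eps\int_ID_\eps\,dE\to\frac12\int_IS\,dE .
\]
Inserting these limits in Eq.~\ref{two} gives Eq.~\ref{law}. In the iterated
limit, the continuity of $S$ gives $M_{\kappa\eps}/\eps\to\kappa S(E)/\pi$ and
$D_\eps/\eps\to S(E)/2$ at each $E$, and the second statement follows in the
same way. \eop

In short,
\begin{equation}
P^*(E,\eps)\asymp\eps\,\cN\,S(E).
\end{equation}
This has the form of Eq.~\ref{old}, with the Gaussian factor $|r_{an}|^2$
replaced by the number of levels in a window of width $\eps$. The constants do
not depend on the map, the exponents, or the dimension. We note three
consequences.

(i) {\it Scars and antiscars keep their contrast.} For $d=1$, Poisson summation
gives
\[
S(E)=\frac1{\beta\sqrt{2\pi}}\sum_{m\in{\mathbb Z}}
\Big|\Gamma\Big(\frac14+\frac{i(E+2\pi m)}{2\beta}\Big)\Big|^2 .
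\]
For small $\beta$, the extreme intensity is of order $\eps\cN/\beta$ at $E=0$.
At $E=\pi$ it is smaller by the antiscarring factor $e^{-\pi^2/2\beta}$
of~\cite{kaplan}, up to powers of $\beta$.

(ii) {\it Very weak potentials suffice.} Take $\eps=\cN^{-\gamma}$ with
$0<\gamma<1$. The dynamics is unchanged far beyond the logarithmic mixing time,
yet one eigenstate reaches an intensity of order $\cN^{1-\gamma}$.

(iii) {\it The inverse participation ratio can diverge.} Applying
Eq.~\ref{law} near the maximum of $S$, and using
$(\max S)^2\ge\int S^2dE/2\pi$, we find potentials $\|W\|\le\eps$ and
eigenbases of $U_W$ for which
\begin{equation}
\IPR_a\ge(c^2-o(1))\,\eps^2\cN\sum_{t\in{\mathbb Z}}\prod_i\frac1{\cosh\beta_it}.
\end{equation}
The scar factor of Eq.~\ref{old} reappears, now multiplied by $\eps^2\cN$.

\subsection{Divergent localization in a fixed classical system}

So far the potential has been allowed to depend on $\hbar$. We now remove this
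freedom. Fix $r>2$ and a smooth $v_0$ satisfying Eq.~\ref{hyp}. Let
${\cal A}_r$ be the set of real periodic $v\in C^r$ that satisfy Eq.~\ref{hyp}
and have $v''(0)=v_0''(0)$. For noninteger $r$ we use the H\"older norm. This
set is open in an affine Banach space, so Baire's theorem applies to it.

Every map in ${\cal A}_r$ is uniformly hyperbolic. All have the same exponents
at the origin, the same wavepacket $|a\rangle$, and the same envelope $S$, up
to a shift of $E$. Scar theory makes identical predictions for all of them.

\medskip\noindent
{\bf Theorem 3.} {\it Let $2<r<d+1$, and let $\ell(N)\to\infty$ arbitrarily
slowly. There is a dense $G_\delta$ subset of ${\cal A}_r$ such that, for each
$v$ in it and for infinitely many $N$, the map $U(v)$ has a nondegenerate
eigenstate with}
\begin{equation}
\label{giant}
P_{an}>N^{d+1-r}/\ell(N).
\end{equation}
{\it For these $N$,}
\begin{equation}
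\label{div}
\IPR_a\ge\frac{N^{d+2-2r}}{\ell(N)^2},\qquad
Q_a\ge\frac{N^{d+4-4r}}{\ell(N)^4}.
\end{equation}

\noindent
{\it Proof.} Let ${\cal G}_N$ be the set of $v\in{\cal A}_r$ for which $U(v)$
has a nondegenerate eigenstate satisfying Eq.~\ref{giant}. This set is open,
since a simple eigenvalue and its projector depend continuously on the matrix.
By Baire's theorem it suffices to show that $\bigcup_{N\ge m}{\cal G}_N$ is
dense for each $m$.

Fix $v\in{\cal A}_r$, take $N$ large and even, and set
\[
\eps=\frac{2N^{1-r}}{c\,\ell(N)}\le1 .
\]
By Eq.~\ref{mass}, the left side of Eq.~\ref{two} has mean at least $c\eps$ over
$E$. It is therefore at least $c\eps$ on a set of positive measure. Choose $E$
in this set so that $H$ exists and has no vanishing off-diagonal element. Part
(iii) of the proof of Theorem 1 gives an eigenstate of intensity at least
$c\eps\cN$. By Lemma 2 and Eq.~\ref{corr}, a slight further change gives a
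potential with $\|W\|\le2\eps$ and a nondegenerate eigenstate of $U(v)_W$ whose
intensity exceeds $c\eps\cN/2=N^{d+1-r}/\ell(N)$.

It remains to realize $W$ classically. Let $\chi$ be smooth, supported in
$(-1/2,1/2)^d$, and equal to one near the origin. Extend $W_j$ periodically and
put
\begin{equation}
\label{bump}
f(q)=\frac1{2\pi N}\sum_{j\in{\mathbb Z}^d}W_j\,\chi(Nq-j).
\end{equation}
By Eq.~\ref{shift}, $U(v+f)=U(v)_W$. The function $f$ is constant near the
origin, so the fixed point and its linearization are unchanged. The bumps have
disjoint supports, so derivatives of $f$ of order $k$ are $O(\eps N^{k-1})$.
Interpolating when $r$ is not an integer,
\[
\|f\|_{C^r}\le C_{r,d}\,\eps N^{r-1}=O(1/\ell(N))\to0 .
\]
For large $N$, then, $v+f$ lies in ${\cal G}_N$ and is as close to $v$ as we
please. This proves density.

Finally, keeping a single term in each sum gives $\IPR_a\ge P_{an}^2/\cN$ and
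$Q_a\ge P_{aa}^2/\cN=\IPR_a^2/\cN$, which is Eq.~\ref{div}. \eop

We comment on the range of this result, taking $\ell=\log N$.

(i) With two degrees of freedom and a $C^{2+\alpha}$ potential, $0<\alpha<1$,
the intensity reaches $N^{1-\alpha}/\log N$, compared with the $O(\log N)$
expected from Eq.~\ref{old}. With three degrees of freedom and $\alpha<1/2$,
$\IPR_a$ diverges at least as $N^{1-2\alpha}/\log^2N$. The transport measure
$Q_a$ diverges when $r<1+d/4$. For any finite $r$, all three effects occur once
$d$ is large enough.

(ii) The average of $P_{bn}^m$ over all test states $b$ and eigenstates $n$ is
at least $P_{an}^m/\cN^2$. It is unbounded for $m>2d/(d+1-r)$. The full
intensity distribution therefore has no exponential tail bound that is uniform
in $\hbar$.

(iii) One degree of freedom is covered if we keep the classical map fixed and
add a fixed phase $W(q)$, so that $W_j=W(j/N)$. The function
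$\sum_jW_j\chi(Nq-j)$ has $C^\alpha$ norm $O(\eps N^\alpha)$. The same proof,
with $\eps=2N^{-\alpha}/c\ell$, shows that a generic $W\in C^\alpha$,
$0<\alpha<1$, gives $P_{an}>N^{1-\alpha}/\ell$ and
$\IPR_a\ge N^{1-2\alpha}/\ell^2$ for infinitely many $N$.

(iv) The proof of Theorem 3 uses only the normalization of $|a\rangle$. Any
prescribed sequence of test states, such as a position or momentum channel, can
replace the wavepacket. The special role of the periodic orbit lies in the
factor $S(E)$ of Theorem 2.

\section{Conclusions}

The envelope of scar theory governs the largest possible fluctuations of
wavefunction intensity. A potential of size $\eps$ can place an intensity of
order $\eps\cN S(E)$ in one exact eigenstate, and no such potential can exceed
this order. The law follows from unitarity, time-reversal invariance, and the
recurrences at fixed times. No hypothesis about long-time randomness is needed.

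In several degrees of freedom, a potential can be small in $C^r$ and still mix
many levels. As a result, generic uniformly hyperbolic kicked maps of finite
smoothness have scars that grow as a power of $\hbar^{-1}$. In high enough
dimension their localization and transport measures on the orbit diverge as
well, although they have no marginal orbits, and the eigenstates responsible
are nondegenerate.

Genericity here is topological, and the exceptional values of $\hbar$ may be
very sparse. Our results do not contradict Eq.~\ref{old} as a statement about
randomly chosen systems, nor ergodicity on coarse-grained scales. They concern
the inverse participation ratio at a given test state, not its average over
phase space. Whether $d+1-r$ is the best exponent for a generic $C^r$ map, and
whether intensities on the orbit can exceed the logarithmic scale for a generic
$C^\infty$ map, are not decided here.

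\end{document}
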